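# Evolutionary Equations and Translation Semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Trostorff's Hille–Yosida theorem for evolutionary equations. The admissible histories turn out to be exactly the pasts of mild solutions, so that the associated semigroup acts by translation. Its extendability and the Hille–Yosida condition are then both equivalent to one growth estimate for these solutions. The proof needs neither the Widder–Arendt theorem nor a calculus of cut-off operators on extrapolation spaces. As an illustration, we verify the growth estimate for a class of delay equations.

**Keywords:** Evolutionary equations, $C_0$-semigroups, mild solutions, Post–Widder inversion

**2020 MSC:** 47D06, 46N20, 44A10

## 1 Introduction

This article concerns the passage from evolutionary equations to $C_0$-semigroups. Our aim is a simpler proof of the main result of Trostorff's paper [13, Theorem 6.7], which goes back to the thesis [12, Theorem 3.3.6].

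The theory of evolutionary equations, founded by Picard [8] (see also [9, 11]), treats problems of the form
$$(\partial_tM(\partial_t)+A)u=f$$
in exponentially weighted $L_2$-spaces on the whole time axis. Semigroup theory [3, 5], in contrast, follows a state which moves continuously from time $0$ on. Since $M(\partial_t)$ may carry memory, the state should consist of the present value and the past of $u$, as it does for delay equations [4]. Trostorff defines a semigroup on a space of admissible states of this kind. His theorem says that it extends to a $C_0$-semigroup on the closure of that space if and only if certain explicit functions $r_g$ satisfy estimates of Hille–Yosida type.

The proof in [13] has two main ingredients. The first is a calculus of unbounded cut-off operators on a space of distributions, which is also the basis for the formulation of initial value problems in [1]. Together with an extrapolation of $A$, it shows that admissibility is preserved in time. The second is the Widder–Arendt representation theorem [2, 15], which relies on the Radon–Nikodym property. It produces an exponentially bounded function with Laplace transform $r_g$, and a uniqueness argument identifies this function with the solution.

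We dispense with both ingredients. First, we show that the solutions with admissible histories are precisely the functions $u\in H^1_\rho(\mathbb R;H)$ with
$$A\int_0^tu(s)\,ds=(M(\partial_t)u)(0)-(M(\partial_t)u)(t)\qquad(t\ge0).$$
This condition is stable under translation, which gives invariance, the semigroup law and continuity of the orbits at once. Second, no function has to be produced, because $r_g$ is already the Laplace transform of a continuous solution. Its normalised derivatives are averages of that solution, and the averages concentrate at any prescribed time.

The tools are classical. Translation of mild solutions is familiar from Cauchy problems [3, Section 3.1] and was used for constant $M$ in [14, Section 4]. The averaging is the inversion formula of Post [10] and Widder [15], which for semigroups becomes Hille's exponential formula [5, Corollary III.5.5]. From [13] we keep two short computations, namely Proposition 3.1 and estimate (4.2) below (compare Remark 5.2 and Propositions 5.3, 6.3 and 6.6 there). All of this is proved here, and no result of [13] is used.

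The article is organised as follows. Section 2 fixes the setting. In Section 3 we describe admissible histories through mild solutions. Section 4 contains the main theorem (Theorem 4.2). Section 5, which is not needed for the proof, treats delay equations.

Throughout, $H$ is a complex Hilbert space. An equation $Ax=y$ includes the assertion $x\in\operatorname{dom}(A)$, and one-sided limits are taken up to null sets.

## 2 Evolutionary problems

We collect the standard background, for which we refer to [9, 11]. For $\rho\in\mathbb R$ let $L_{2,\rho}=L_{2,\rho}(\mathbb R;H)$ be the $L_2$-space with norm
$$\|f\|_\rho=\Big(\int_{\mathbb R}\|f(s)\|^2e^{-2\rho s}\,ds\Big)^{1/2}.$$
Let $\partial_{t,\rho}$ be the weak derivative on it, with domain $H^1_\rho=\{u\in L_{2,\rho}\,;\,u'\in L_{2,\rho}\}$. We write $\chi_+$ and $\chi_-$ for the indicator functions of $\mathbb R_{\ge0}$ and $\mathbb R_{\le0}$, and $\tau_tf=f(t+\cdot)$. For a Banach space $Y$, let $C_\omega(\mathbb R_{\ge0};Y)$ be the Banach space of continuous $f:\mathbb R_{\ge0}\to Y$ with $\sup_te^{-\omega t}\|f(t)\|<\infty$.

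Let $\rho>0$ and abbreviate $\partial=\partial_{t,\rho}$. This operator has the bounded inverse $(\partial^{-1}f)(t)=\int_{-\infty}^tf(s)\,ds$. Each $u\in H^1_\rho$ is continuous, and $\sup_te^{-\rho t}\|u(t)\|$ is at most a constant times $\|u\|_{H^1_\rho}$. The translations $\tau_t$ are strongly continuous on $H^1_\rho$.

The Fourier–Laplace transform
$$(\mathcal L_\rho f)(\xi)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-(i\xi+\rho)s}f(s)\,ds$$
defines a unitary operator from $L_{2,\rho}$ onto $L_2(\mathbb R;H)$, which turns $\partial$ into multiplication by $i\xi+\rho$. We also use the one-sided Laplace transform
$$\widehat f(\lambda)=\int_0^\infty e^{-\lambda s}f(s)\,ds=\sqrt{2\pi}\,\mathcal L_\lambda(\chi_+f)(0)\qquad(f\in L_{2,\rho},\ \lambda>\rho).$$

For a bounded analytic $G:\mathbb C_{\operatorname{Re}>\rho_1}\to L(H)$ with $\rho_1<\rho$ one sets $G(\partial)=\mathcal L_\rho^*G(i\cdot+\rho)\mathcal L_\rho$. Being a Fourier multiplier, $G(\partial)$ commutes with $\tau_t$ and $\partial^{-1}$, and so it leaves $H^1_\rho$ invariant. We need the following basic fact on causality and independence of the weight.

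**Proposition 2.1** ([9, Theorems 6.1.1 and 6.1.4]). *If $f\in L_{2,\rho}$ vanishes on $\mathbb R_{<0}$, then so does $G(\partial_{t,\rho})f$, and $G(\partial_{t,\rho})f=G(\partial_{t,\lambda})f$ for all $\lambda>\rho$.*

For such $f$ we thus have $\mathcal L_\lambda G(\partial)f=G(i\cdot+\lambda)\mathcal L_\lambda f$. Both sides are continuous, and evaluation at $0$ gives
$$\widehat{G(\partial)f}(\lambda)=G(\lambda)\widehat f(\lambda)\qquad(\lambda>\rho).\tag{2.1}$$

**Definition.** Let $\rho_0\ge0$, let $M:\mathbb C_{\operatorname{Re}>\rho_0}\to L(H)$ be bounded and analytic, and let $A$ be a closed, densely defined linear operator in $H$. The problem associated with $(M,A)$ is *well-posed* if, for some $\rho_1>\rho_0$, the inverses
$$N(z)=(zM(z)+A)^{-1}\in L(H)$$
exist and are uniformly bounded for $\operatorname{Re}z\ge\rho_1$. The infimum of these $\rho_1$ is $s_0(M,A)$. For $\rho>s_0(M,A)$, the *solution operator* is $S_\rho=N(\partial)$.

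From now on we fix a well-posed problem and a number $\rho>s_0(M,A)$.

**Lemma 2.2.** *Let $v,F\in L_{2,\rho}$. Then $\partial^{-1}v=S_\rho F$ if and only if $A\partial^{-1}v=F-M(\partial)v$ almost everywhere.*

*Proof.* By the definition of $N$, the first equation says that the Fourier–Laplace transform of the pair $(\partial^{-1}v,\,F-M(\partial)v)$ lies almost everywhere in the graph of $A$. The second says the same of the pair itself. The two are equivalent because $\mathcal L_\rho$ commutes with the orthogonal projection of $H\times H$ onto this graph. ∎

## 3 Admissible histories and mild solutions

We first restate the definitions of [13, Section 5]. They involve the completion $H^{-1}_\rho$ of $L_{2,\rho}$ in the norm $\|\partial^{-1}\cdot\|_\rho$. By construction, $\partial$ extends to a unitary map $L_{2,\rho}\to H^{-1}_\rho$. The Dirac distribution is given by $x\delta_0=\partial(\chi_+x)$ for $x\in H$. Since $S_\rho$ commutes with $\partial^{-1}$, it has the continuous extension $\partial S_\rho\partial^{-1}$ to $H^{-1}_\rho$, which is again called $S_\rho$.

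**Definition.** Assume that $M$ is *regularising*, that is, $(M(\partial_{t,\sigma})\chi_+x)(0+)$ exists for all $x\in H$ and $\sigma>\rho_0$. A *history* is a function $g=\chi_-u$ with $u\in H^1_\rho$. For a history $g$ put
$$\Gamma_\rho g=\big(M(\partial)\chi_+g(0-)\big)(0+),\qquad K_\rho g=\partial\chi_+M(\partial)g-(M(\partial)g)(0+)\,\delta_0,$$
$$v_g=S_\rho(\Gamma_\rho g\,\delta_0-K_\rho g),\qquad u_g=v_g+g.$$
The space $\operatorname{His}_\rho$ of *admissible histories* consists of those $g$ for which $u_g\in H^1_\rho$. For $g\in\operatorname{His}_\rho$ put
$$r_g(\lambda)=(\lambda M(\lambda)+A)^{-1}\Big((M(\partial)g)(0-)-\lambda\,\widehat{M(\partial)g}(\lambda)\Big)\qquad(\lambda>\rho).$$

Here $K_\rho g$ is the expression $P_0\partial M(\partial)g$ of [13], written out. We assume from now on that $M$ is regularising. One integration removes the distributions from the definition.

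**Proposition 3.1.** *For each history $g$ the limits $(M(\partial)g)(0\pm)$ exist, and*
$$v_g=\partial S_\rho F_g,\qquad\text{where }F_g=\chi_+\big((M(\partial)g)(0-)-M(\partial)g\big)\in L_{2,\rho}.\tag{3.1}$$
*If $g\in\operatorname{His}_\rho$, then $\chi_-u_g=g$ and $\widehat{u_g}=r_g$.*

*Proof.* Since $g+\chi_+g(0-)\in H^1_\rho$, the sum $M(\partial)g+M(\partial)\chi_+g(0-)$ is continuous. Its second term vanishes on $\mathbb R_{<0}$ and has right limit $\Gamma_\rho g$ at $0$. Hence the first term has both one-sided limits, and
$$(M(\partial)g)(0-)=(M(\partial)g)(0+)+\Gamma_\rho g.$$
Thus $\Gamma_\rho g\,\delta_0-K_\rho g=\partial F_g$, which gives (3.1).

If $g\in\operatorname{His}_\rho$, then $v_g\in L_{2,\rho}$ and $\partial^{-1}v_g=S_\rho F_g$. By causality, $v_g$ vanishes on $\mathbb R_{<0}$, so $\chi_-u_g=g$. Finally, (2.1) yields $\widehat{u_g}(\lambda)=\widehat{v_g}(\lambda)=\lambda N(\lambda)\widehat{F_g}(\lambda)=r_g(\lambda)$. ∎

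**Definition.** Let $\mathcal U_\rho$ be the space of *mild solutions* in $H^1_\rho$, that is, of all $u\in H^1_\rho$ with
$$A\int_0^tu(s)\,ds=(M(\partial)u)(0)-(M(\partial)u)(t)\qquad(t\ge0).\tag{3.2}$$

The next observation is the key to the proof.

**Proposition 3.2.** *We have $\mathcal U_\rho=\{u_g\,;\,g\in\operatorname{His}_\rho\}$, and $\tau_a\mathcal U_\rho\subseteq\mathcal U_\rho$ for all $a\ge0$.*

*Proof.* Let $u\in H^1_\rho$, $g=\chi_-u$ and $v=\chi_+u$. By causality, $M(\partial)v$ vanishes on $\mathbb R_{<0}$. Therefore $(M(\partial)g)(0-)=(M(\partial)u)(0)$, and
$$F_g-M(\partial)v=\chi_+\big((M(\partial)u)(0)-M(\partial)u\big).$$
By continuity and the closedness of $A$, equation (3.2) holds for all $t\ge0$ once it holds for almost all $t\ge0$. So Lemma 2.2 and (3.1) give
$$u\in\mathcal U_\rho\iff A\partial^{-1}v=F_g-M(\partial)v\ \text{ a.e.}\iff\partial^{-1}v=S_\rho F_g\iff u=u_g.$$
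Hence each $u\in\mathcal U_\rho$ equals $u_g$ for its own past $g$, which is admissible because $u\in H^1_\rho$. Conversely, if $g\in\operatorname{His}_\rho$, then $\chi_-u_g=g$, so the equivalence applies to $u=u_g$ and gives $u_g\in\mathcal U_\rho$.

For the last claim, subtract (3.2) at time $a$ from (3.2) at time $a+t$ and use $\tau_aM(\partial)=M(\partial)\tau_a$. ∎

## 4 The $C_0$-semigroup of an evolutionary problem

Let $\mu\le\rho$. On $H\times L_{2,\mu}$ we use the norm $|(x,g)|=\|x\|+\|g\|_\mu$, which is equivalent to the Hilbert space norm.

**Definition** ([13, Section 6]). Let $D_\rho=\{(g(0-),g)\,;\,g\in\operatorname{His}_\rho\}$, and let $X^\mu_\rho$ be its closure in $H\times L_{2,\mu}$. The *semigroup associated with $(M,A)$* is the family of linear maps $T^\rho(t)=(T_1^\rho(t),T_2^\rho(t))$, $t\ge0$, defined on $D_\rho$ by
$$T_1^\rho(t)(g(0-),g)=v_g(t+),\qquad T_2^\rho(t)(g(0-),g)=\chi_-\tau_tu_g.$$

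Consider the map
$$J:H^1_\rho\to H\times L_{2,\mu},\qquad Ju=(u(0),\chi_-u),$$
which is bounded since $\mu\le\rho$. By Propositions 3.1 and 3.2, the definition reads
$$D_\rho=J\mathcal U_\rho,\qquad T^\rho(t)Ju=J\tau_tu\quad(u\in\mathcal U_\rho,\ t\ge0).\tag{4.1}$$
The translations $(\tau_t)_{t\ge0}$ form a strongly continuous semigroup on $\mathcal U_\rho\subseteq H^1_\rho$. Hence $T^\rho$ is indeed a semigroup on $D_\rho$, and its orbits are continuous.

To estimate the orbits we use the elementary part of Widder's theory (compare [3, Theorem 1.7.7]). The proof is the mean and variance argument found in Feller [6, Chapter VII], in the form familiar from Korovkin's theorem [7].

**Lemma 4.1.** *If $w:\mathbb R_{\ge0}\to H$ is bounded and continuous, then*
$$\sup_{\nu>0,\ k\in\mathbb N_0}\frac{\nu^{k+1}}{k!}\|\widehat w^{(k)}(\nu)\|=\sup_{t\ge0}\|w(t)\|.$$

*Proof.* Differentiation under the integral gives
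$$(-1)^k\frac{\nu^{k+1}}{k!}\widehat w^{(k)}(\nu)=\int_0^\infty p(s)w(s)\,ds,\qquad p(s)=\frac{\nu^{k+1}}{k!}s^ke^{-\nu s}.$$
Since $\int_0^\infty s^me^{-\nu s}\,ds=m!/\nu^{m+1}$, the function $p$ is a probability density with mean $(k+1)/\nu$ and variance $(k+1)/\nu^2$. In particular, "$\le$" holds.

Now fix $t>0$ and $\eta>0$. As $w$ is bounded and continuous, there is $c\ge0$ with $\|w(s)-w(t)\|\le\eta+c(s-t)^2$ for all $s\ge0$. For $\nu=(k+1)/t$ we obtain
$$\Big\|\int_0^\infty p(s)w(s)\,ds-w(t)\Big\|\le\eta+\frac{ct^2}{k+1}.$$
Letting $k\to\infty$ and then $\eta\to0$ shows that $\|w(t)\|$ is at most the supremum on the left. The case $t=0$ follows by continuity. ∎

We come to the main theorem. The equivalence of (i) and (ii), together with the final assertion, is [13, Theorem 6.7]. Condition (iii) is the link between them.

**Theorem 4.2.** *Let $M$ be regularising, let the problem associated with $(M,A)$ be well-posed, and let $\rho>s_0(M,A)$ and $\mu\le\rho$. The following are equivalent.*

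*(i) $T^\rho$ extends to a $C_0$-semigroup on $X^\mu_\rho$.*

*(ii) There are $C\ge1$ and $\omega\ge\rho$ such that*
$$\frac{(\lambda-\omega)^{k+1}}{k!}\|r_g^{(k)}(\lambda)\|\le C\big(\|g(0-)\|+\|g\|_\mu\big)\qquad(\lambda>\omega,\ k\in\mathbb N_0,\ g\in\operatorname{His}_\rho).$$

*(iii) There are $C\ge1$ and $\omega\ge\rho$ such that*
$$\|u(t)\|\le Ce^{\omega t}|Ju|\qquad(t\ge0,\ u\in\mathcal U_\rho).$$

*Conditions (ii) and (iii) hold for the same pairs $(C,\omega)$. For each such pair and each $\varepsilon>0$, the components of the extension define bounded operators*
$$T_1^\rho:X^\mu_\rho\to C_\omega(\mathbb R_{\ge0};H),\qquad T_2^\rho:X^\mu_\rho\to C_{\omega+\varepsilon}(\mathbb R_{\ge0};L_{2,\mu}).$$

*Proof.* (ii) ⇔ (iii): By Proposition 3.2, the elements of $\mathcal U_\rho$ are the functions $u_g$ with $g\in\operatorname{His}_\rho$, and $|Ju_g|=\|g(0-)\|+\|g\|_\mu$. Since $\omega\ge\rho$, the function $w(t)=e^{-\omega t}u_g(t)$ is bounded and continuous on $\mathbb R_{\ge0}$. By Proposition 3.1, $\widehat w(\nu)=r_g(\nu+\omega)$. So Lemma 4.1 gives the equivalence, with the same constants.

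(i) ⇒ (iii): A $C_0$-semigroup is exponentially bounded [5, Proposition I.5.5], so $\|T^\rho(t)\|\le Ce^{\omega t}$ for some $C\ge1$ and $\omega\ge\rho$. By (4.1), $u(t)$ is the first component of $T^\rho(t)Ju$.

(iii) ⇒ (i): Let $u\in\mathcal U_\rho$. Condition (iii) bounds $T_1^\rho(t)Ju=u(t)$. Since $\mu\le\omega$, it also gives
$$\|T_2^\rho(t)Ju\|_\mu^2=e^{2\mu t}\|\chi_-u\|_\mu^2+\int_0^te^{2\mu(t-s)}\|u(s)\|^2\,ds\le(1+C^2t)\,e^{2\omega t}|Ju|^2.\tag{4.2}$$
Hence $x\mapsto T^\rho(\cdot)x$ is a bounded linear map from $D_\rho$ into the Banach space $C_{\omega+\varepsilon}(\mathbb R_{\ge0};X^\mu_\rho)$, and so it extends continuously to $X^\mu_\rho$. This yields bounded operators $T^\rho(t)$ on $X^\mu_\rho$ with continuous orbits. The semigroup identities and the bounds for the two components carry over by density. This proves (i) and the final assertion. ∎

**Remark 4.3.** The proof gives slightly more.

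(a) It suffices to assume (ii) for infinitely many $k$, as the proof of Lemma 4.1 shows. In particular, it does not matter whether $k=0$ is included.

(b) If $\mu<\omega$, one may take $\varepsilon=0$, since the factor $t$ in (4.2) can then be replaced by $1/(2(\omega-\mu))$.

(c) The regularising property serves only to define $\Gamma_\rho g$ and $K_\rho g$ separately. The left limit in $F_g$ always exists, by causality. If (3.1) is taken as the definition of $v_g$, then Theorem 4.2 holds for every well-posed problem, with the same proof.

## 5 An application to delay equations

Condition (iii) can be checked by energy estimates. Let $A$ be skew-selfadjoint, let $E\in L(H)$ be selfadjoint with $E\ge c>0$, and let $B_0,\dots,B_n\in L(H)$ and $h_0,\dots,h_n\in[0,h]$. For some $\rho_0>0$ put
$$M(z)=E+z^{-1}\sum_{j=0}^ne^{-h_jz}B_j\quad(\operatorname{Re}z>\rho_0),\qquad b=\sum_{j=0}^n\|B_j\|.$$
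The problem is well-posed, because $\operatorname{Re}\langle zM(z)x,x\rangle\ge(c\operatorname{Re}z-b)\|x\|^2$ and $A$ is skew-selfadjoint. Moreover, $M$ is regularising, because $M(\partial)\chi_+x-\chi_+Ex\in H^1_\rho$ for $x\in H$.

**Proposition 5.1.** *In this situation, $T^\rho$ extends to a $C_0$-semigroup on $X^\mu_\rho$ for all $\rho>s_0(M,A)$ and $\mu\le\rho$.*

*Proof.* Let $u\in\mathcal U_\rho$. Since $A$ is closed, we may differentiate (3.2) and obtain
$$Eu'(t)+Au(t)+\sum_{j=0}^nB_ju(t-h_j)=0\qquad\text{for almost every }t>0.$$
As $\operatorname{Re}\langle Au(t),u(t)\rangle=0$, it follows that
$$\frac{d}{dt}\langle Eu(t),u(t)\rangle\le\sum_{j=0}^n\|B_j\|\big(\|u(t-h_j)\|^2+\|u(t)\|^2\big).$$
Integration gives
$$c\|u(t)\|^2\le\|E\|\,\|u(0)\|^2+2b\,e^{2|\mu|h}\|\chi_-u\|_\mu^2+2b\int_0^t\|u(s)\|^2\,ds.$$
By Gronwall's lemma, condition (iii) of Theorem 4.2 holds with $\omega=\max\{\rho,b/c\}$. ∎

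The hyperbolic delay equation of [13, Section 7.2] has this form. There the extension is obtained for sufficiently large $\rho$ by a perturbation argument, and the space $X^\mu_\rho$ is also determined explicitly.
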